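\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\ZZ{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\tmix{{\rm T_{mix}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Mixing times of monotone surfaces and SOS interfaces:
a falling barrier approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caputo, Martinelli and Toninelli proved that single-site Glauber dynamics
mixes in time $L^2\,\mathrm{polylog}(L)$ for (i) monotone surfaces with
almost planar boundary height and (ii) the one-dimensional Solid-on-Solid
model in a box, with or without a wall. We give a simpler, self-contained
proof of both results, with the bound $O(L^2(\log L)^3)$. The interface is
dominated by a volume-tilted Gibbs measure which is lowered at constant
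speed. This comparison is made on the whole domain at once. It needs no
mesoscopic analysis, no censoring and no infinite-volume Gibbs states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interface of size $L$ under a local reversible dynamics is expected to
reach equilibrium in time $L^2$, up to logarithms. We consider two standard
examples.

The first is the dynamics of monotone surfaces, or equivalently of lozenge
tilings. Luby, Randall and Sinclair \cite{LRS} introduced a non-local version
of this chain, and Wilson \cite{W} showed that it mixes in time
$O(L^2\log L)$. The second is the one-dimensional Solid-on-Solid (SOS) model,
to which Wilson's argument was adapted by Martinelli and Sinclair \cite{MS}.
In both cases a non-local move is expensive to imitate by local ones if the
interface is steep. The difficulty is therefore to flatten a steep initial
condition.

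Caputo, Martinelli and Toninelli \cite[Theorems 2 and 3]{CMT} overcame it.
They obtained $\tmix\le L^2(\log L)^{12}$ for monotone surfaces with almost
planar boundary height, and $\tmix\le L^2(\log L)^{\alpha}$, $\alpha>21$, for
SOS. Their proof traps the interface under a sequence of spherical caps, and
passes from each cap to the next by equilibrating a mesoscopic patch around
every point. This requires the ergodic Gibbs measures of all nearby slopes,
with their fluctuation bounds, and local mixing theorems from
\cite{CMST,MS} which rest on the censoring inequality \cite{PW}. The later
extensions to curved limit shapes \cite{LT1,LT2,AT} also use local
equilibration.

We prove both theorems, with exponent $3$, by a different mechanism. As
motivation, imagine that the heights are real and ignore the boundary. Tilt
the Gibbs measure by $e^{\lambda V}$, where $V$ is the volume below the
interface, and let $\nu_s$ be its vertical translate by $s$. Integration by
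parts gives, for the Langevin generator $\cL$,
\begin{equation}\label{eq:idea}
\nu_s(\cL g)=-\lambda\sum_x\nu_s(\partial_xg)=-\lambda\frac{d}{ds}\nu_s(g).
\end{equation}
Thus the tilted measure falls rigidly at speed $\lambda$, and by monotonicity
it pushes down whatever lies below it. The tilt bends the interface by about
$\lambda L^2$. Taking $\lambda$ of order $u/L^2$, we can therefore halve a
height $u$ in time of order $L^2$. After $O(\log L)$ halvings the interface
is flat enough for Wilson's argument.

For integer heights we need the two equalities in \eqref{eq:idea} only as
inequalities, for increasing $g$. The first is detailed balance. The second
asks for a way to transport $\nu_s$ to $\nu_{s-1}$ by single flips without
overusing any flip. For SOS one shifts the heights one at a time. For
monotone surfaces the transport comes from a counting identity,
Lemma~\ref{lem:flow}. The only outside tools are the monotone coupling, the
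FKG, Chernoff and Bernstein inequalities, the local limit theorem, and the
Vandermonde and Cauchy--Binet formulas.

Several ingredients are borrowed. The division into two steps follows
\cite{CMT}. The closest idea to ours is that of Aggarwal and Toninelli
\cite{AT}, who use the \emph{limit shapes} of volume-tilted tilings as
deterministic barriers in a mesoscopic argument; we use the tilted
\emph{measures} themselves. Our measures in Section~\ref{sec:3d} are
cylindrical versions of the ensembles of Borodin and Shlosman \cite{BS}.
Lemma~\ref{lem:flow} is a version of the fact that the Borodin--Ferrari
growth process preserves Gibbs measures \cite{BF,T}; see \cite{MOW} for
related processes on the circle. Heights are controlled through sums of
Bernoulli variables, as in \cite{CMST}. The second step combines Wilson's
weighted volume with the use of increasing densities from \cite{PW,FK}. For
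SOS, the contraction estimate and the control of gradients through the
initial density go back to \cite{MS}. Everything we need from these works is
proved below. We neither use nor reprove the two other theorems of
\cite{CMT}, on equilibrium fluctuations and on the spectral gap of the
unbounded SOS model.

\subsection{Generalities and notation}
Our chains run in continuous time on a finite set $\Omega$, with generator
$\cL$, semigroup $P_t$ and reversible measure $\pi$. The law at time $t$
starting from $\xi$ is $\mu_t^\xi$, and
\[
\tmix=\inf\{t:\ \max_\xi\|\mu_t^\xi-\pi\|\le (2e)^{-1}\},
\]
where $\|\cdot\|$ is total variation. Throughout, $L$ is a large integer.
The positive constants $c,C$, and those in $O(\cdot)$, may depend on the
parameters $b_1,b_2,C_0$ of Theorem~\ref{th:3d} and on nothing else.
Coordinate vectors are denoted by $e_k$.

\section{Monotone surfaces with planar boundary conditions}

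A \emph{monotone surface} is a function $\phi:\ZZ^2\to\ZZ$ which is
non-increasing in each coordinate. Let $U\subset\ZZ^2$ be finite, with outer
boundary $\partial U$, and put $\bar U=U\cup\partial U$. Given a monotone
surface $\eta$, let $\Omega$ be the set of monotone surfaces equal to $\eta$
outside $U$, and let $\pi$ be uniform on $\Omega$. Only the values of $\eta$
on $\partial U$ matter. A \emph{flip} changes one height by $\pm1$. In the
Glauber dynamics, every flip which stays in $\Omega$ has rate $1/2$.

\begin{theo}\label{th:3d}
Fix $b_1,b_2,C_0>0$ and let $\bar\phi_x=-b_1x_1-b_2x_2$. If
$U\subset(-L,L)^2$ and $|\eta_x-\bar\phi_x|\le C_0\log L$ on $\partial U$,
then $\tmix\le CL^2(\log L)^3$.
\end{theo}

This contains \cite[Theorem 2]{CMT}, where $U$ contains the origin and the
plane has normal $\mathbf n>0$: take $b_j=\mathbf n^{(j)}/\mathbf n^{(3)}$
and $L=\lfloor\operatorname{diam}U\rfloor+1$.

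\section{Solid-on-Solid model}

Now let $U=\{1,\dots,L\}$, with boundary values $\phi_0=0$ and
$\phi_{L+1}=h\in\{0,\dots,L\}$. Put $\bar\phi_x=\lfloor xh/(L+1)\rfloor$.
The set $\Omega$ consists of all $\phi\in\ZZ^U$ between a floor and the
ceiling $L+h$. The floor is either the constant $-L$ or the \emph{wall}
$\bar\phi$. On $\Omega$,
\[
\pi(\phi)\propto\exp\Big(-\sum_{x=0}^L|\phi_{x+1}-\phi_x|\Big).
\]
A flip $\phi\to\phi'$ within $\Omega$ has rate
\begin{equation}\label{eq:rate}
c(\phi,\phi')=\frac{\pi(\phi')}{\pi(\phi)+\pi(\phi')}
\in\Big\{\frac1{1+e^2},\ \frac12,\ \frac1{1+e^{-2}}\Big\}.
\end{equation}
This is the chain of \cite[Theorem 3]{CMT}.

\begin{theo}\label{th:sos}
For either floor, and uniformly in $0\le h\le L$, one has
$\tmix\le CL^2(\log L)^3$.
\end{theo}

\section{Strategy of the proof}

This section applies to both models. In each, the rates have the form
\eqref{eq:rate} and exceed $1/9$. Also $|U|\le4L^2$, and
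$|\phi_x-\bar\phi_x|\le CL$ on $U$ for all $\phi\in\Omega$. (For surfaces,
compare $\phi_x$ with the boundary heights in the same row.) Put
\[
V(\phi)=\sum_{x\in U}(\phi_x-\bar\phi_x),\qquad
D_\nu(G)=\sum_{x\in U}\nu\big[G(\phi)-G(\phi^{x,-})\big].
\]
Here $\phi^{x,-}$ is $\phi$ with the height at $x$ lowered by one if this
flip is allowed, and is $\phi$ otherwise.

For the pointwise order, $\Omega$ has a maximum $\wedge$ and a minimum
$\vee$, and two ordered configurations are joined by a sequence of upward
flips. We use the standard monotone coupling: chains with ordered initial
states, boundary values, floors and ceilings can be coupled so as to stay
ordered. In particular $P_t$ preserves increasing functions. By the FKG
inequality, a law with increasing density with respect to $\pi$ dominates
$\pi$ stochastically.

The coupling shows that $\mu_t^\wedge(V)$ is non-increasing in $t$, and that
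\[
\max_\xi\|\mu_t^\xi-\pi\|\le\mu_t^\wedge(V)-\mu_t^\vee(V).
\]
So it suffices to prove, for the model and for the model turned upside down,
\begin{equation}\label{eq:goal}
\mu_t^\wedge(V)-\pi(V)=o(1)\qquad\text{for some }t=O(L^2(\log L)^3).
\end{equation}

\subsection{Step 1: falling barriers}
Let $\eps=L^{-30}$ and
$\Omega_u=\{\phi\in\Omega:\phi\le\bar\phi+u\text{ on }U\}$.

\begin{definition}
Let $r>0$ and let $S\ge\sqrt L$ be an integer. Laws $\nu_0,\nu_1,\dots$ on
$\Omega$ form a \emph{barrier} of height $u$ and duration $12S/r$ if:
\begin{itemize}
\item[(B1)] $\nu_0(\Omega_u)\ge1-\eps$, and $\nu_s(\phi\ge\xi)\ge1-\eps$ for
all $s\ge S$ and $\xi\in\Omega_{2u}$;
\item[(B2)] for every increasing $g:\Omega\to[0,1]$ there are $d_s\ge0$ such
that, for all $s\ge0$,
\[
\nu_s(\cL g)\le-d_s+\eps,\qquad
r\,[\nu_{s+1}(g)-\nu_s(g)]\le d_s+d_{s+1}+\eps .
\]
\end{itemize}
\end{definition}

Condition (B2) is the discrete form of \eqref{eq:idea}.

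\begin{prop}\label{prop:fall}
Suppose $\Omega_{2u_0}=\Omega$. Suppose that for $0\le j\le J=O(\log L)$
there is a barrier of height $2^{-j}u_0$ and duration at most $L^3$. Let
$T_1$ be the sum of the durations, and let $\nu_0$ belong to the last
barrier. Then, for every increasing $g:\Omega\to[0,1]$,
\[
\mu^\wedge_{T_1}(g)\le\nu_0(g)+L^{-26}.
\]
\end{prop}

\begin{proof}
Consider one barrier, of height $u$ and duration $T$. We give its index a
distribution which drifts down at speed $r/4$. Let
$F_t(s)=(1+e^{s-2S+rt/4})^{-1}$ for $s\ge1$, and $F_t(0)=1$. Set
$\rho_t(s)=F_t(s)-F_t(s+1)$ and
\[
\bar\nu_t=\sum_{s\ge0}\rho_t(s)\nu_s
=\nu_0+\sum_{s\ge1}F_t(s)(\nu_s-\nu_{s-1}).
\]
For $s\ge1$, direct computation gives
\[
-\partial_tF_t(s)=\tfrac r4F_t(s)(1-F_t(s))
\le\tfrac r2\min\{\rho_t(s-1),\rho_t(s)\}.
\]
Hence, by (B2),
\[
-\partial_t\bar\nu_t(g)\le\sum_s\rho_t(s)d_s+\eps
\le-\bar\nu_t(\cL g)+2\eps .
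\]
Applied to the increasing function $P_{T-t}g$, this says
$\frac d{dt}\bar\nu_t(P_{T-t}g)\ge-2\eps$. Also $F_0(S)\ge1-e^{-S}$ and
$F_T(1)\le e^{-S}$. So for $\xi\in\Omega_{2u}$, by (B1),
\[
P_Tg(\xi)\le\bar\nu_0(P_Tg)+2\eps\le\bar\nu_T(g)+(2T+2)\eps
\le\nu_0(g)+3L^{-27}.
\]
Taking for $g$ the indicator of $\Omega\setminus\Omega_u$, we see that the
chain goes from $\Omega_{2u}$ to $\Omega_u$ in time $T$, except with
probability $4L^{-27}$. Now use the barriers in succession.
\end{proof}

The first inequality in (B2) will come from the volume tilt. For a height
function $\phi$ with arbitrary boundary values (monotone on $\bar U$, in the
case of surfaces), let
\[
\Pi\phi=\max\{\vee,\min\{\phi,\wedge\}\}\in\Omega.
\]
This is an increasing function of the heights in $U$ alone.

\begin{lemma}\label{lem:tilt}
Let $\Omega',\pi',\cL'$ refer to the same model with boundary values, floor
and ceiling weakly raised. Let $\nu\propto e^{\lambda V}\pi'$ with
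$0<\lambda\le1$. For every increasing $g$ on $\Omega$,
\[
\nu\big((\cL g)\circ\Pi\big)\le-\frac\lambda{18}D_\nu(g\circ\Pi).
\]
\end{lemma}

\begin{proof}
Let $G=g\circ\Pi$. On $\Omega'$ we have $\Pi\phi=\min\{\phi,\wedge\}$, since
the latter lies in $\Omega$. The monotone coupling gives
$(P_tg)\circ\Pi\le P'_tG$, with equality at $t=0$. Thus
$(\cL g)\circ\Pi\le\cL'G$. Summing over pairs $\phi^-<\phi^+$ which differ
by a flip, and using detailed balance for $\pi'$,
\[
\nu(\cL'G)=-(1-e^{-\lambda})\sum\nu(\phi^+)\,c'(\phi^+,\phi^-)\,
[G(\phi^+)-G(\phi^-)]\le-\frac\lambda{18}D_\nu(G).\qedhere
\]
\end{proof}

\subsection{Step 2: Wilson's argument}
Let $p_x$ be the conditional law of $\phi_x$ under $\pi$ given the other
heights, and let $m_x$ be its mean. In both models $p_x$ is unimodal. We
will check that the sites carry integer labels $i(x)\in[-2L,2L]$ such that:
\begin{itemize}
\item[(W)] an upward flip at $y$ increases $\sum_{x\in U:\,i(x)=j}m_x$ by at
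most $1/2$ if $j=i(y)\pm1$, and leaves it unchanged for all other $j$.
\end{itemize}

\begin{prop}\label{prop:wilson}
Assume {\rm(W)}. Let $\mu$ have increasing density with respect to $\pi$,
and let $K\ge1$. Suppose that for all $t\ge0$ and $x\in U$, if $\phi$ is
drawn from $\mu P_t$ and then $z$ is drawn from $p_x$,
\begin{equation}\label{eq:K}
\mathbb P(|z-\phi_x|>K)\le L^{-20}.
\end{equation}
Then $\mu P_t(V)-\pi(V)\le1/L$ for $t\ge CK^2L^2\log L$.
\end{prop}

\begin{proof}
Put $v(t)=\mu P_t(V)-\pi(V)$. By reversibility the density of $\mu P_t$ is
$f=P_t(d\mu/d\pi)$, which is increasing. Therefore
\[
-v'(t)=-\pi(f\,\cL V)\ge D_\pi(f)/9 .
\]
Let $\gamma=(3L)^{-2}$, $w(i)=1-\gamma i^2$ and
$\Psi=\sum_{x\in U}w(i(x))(\phi_x-m_x)$. By (W), an upward flip at a site
with label $i$ increases $\Psi$ by at least
$w(i)-\frac12[w(i-1)+w(i+1)]=\gamma$. So $\Psi-\gamma V$ is increasing.
Since $\pi(\Psi)=0$ and $\mu P_t$ dominates $\pi$,
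\[
\gamma v(t)\le\pi(f\Psi)\le\sum_{x\in U}
\pi\Big[\sum_{z<z'}p_x(z)p_x(z')(z'-z)\big(f(z')-f(z)\big)\Big].
\]
In the bracket, which is a conditional covariance, $f$ is viewed as a
function of the height at $x$.

For $z'-z>K$, bound $(z'-z)(f(z')-f(z))$ by $CLf(z')$. By \eqref{eq:K},
these terms contribute $O(L^{-17})$ in total. For the other terms, write
$f(z')-f(z)$ as the sum of $f(y)-f(y-1)$ over $z<y\le z'$. Unimodality gives
$p_x(z)p_x(z')\le p_x(y)[p_x(z)+p_x(z')]$. For fixed $y$, the sum of this
over the relevant pairs $z,z'$ is at most $2Kp_x(y)$. Hence
\[
\gamma v(t)\le2K^2D_\pi(f)+O(L^{-17})\le-18K^2v'(t)+O(L^{-17}).
\]
Since $v(0)=O(L^3)$, the claim follows by integration.
\end{proof}

\section{Monotone surfaces: Proof of Theorem \ref{th:3d}}\label{sec:3d}

Fix $C_1$ such that $\Omega_{C_1L}=\Omega$.

\begin{prop}\label{prop:3d}
There is a constant $C_2$ such that for every $u\in[C_2\log L,C_1L]$ there
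is a barrier of height $u$ and duration $O(L^2(\log L)^2)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:3d}]
The reflection $\phi_x\mapsto-\phi_{-x}$ turns the model upside down and
preserves the hypotheses. Apply Propositions \ref{prop:fall} and
\ref{prop:3d} to the model and to its reflection. By monotonicity and the
Markov property, there is $T_1=O(L^2(\log L)^3)$ such that for every $\xi$
and every $t\ge T_1$,
\[
\mu_t^\xi\big(|\phi-\bar\phi|\le2C_2\log L\text{ on }U\big)\ge1-L^{-25}.
\]
On this event each $p_x$ is supported on an interval of length $O(\log L)$.
Thus $\mu=\mu_{T_1}^\wedge$ satisfies \eqref{eq:K} with $K=O(\log L)$. Its
density $P_{T_1}\mathbf 1_{\{\wedge\}}/\pi(\wedge)$ is increasing.

To check (W), take $i(x)=x_1-x_2$ and note that
\[
m_x=\tfrac12\max\{\phi_{x+e_1},\phi_{x+e_2}\}
+\tfrac12\min\{\phi_{x-e_1},\phi_{x-e_2}\}.
\]
Raising $\phi_y$ affects only the four neighbours of $y$, and decreases no
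$m_x$. The neighbours with label $i(y)-1$ are $y-e_1$ and $y+e_2$. They see
$\phi_y$ through the maximum and the minimum of the same pair
$\phi_y,\phi_{y-e_1+e_2}$, so together they gain $1/2$. The label $i(y)+1$
is symmetric. Proposition~\ref{prop:wilson} now gives \eqref{eq:goal}.
\end{proof}

\subsection{A tilted measure on the cylinder}
We build the barrier from its level lines. Set
\[
n=\lceil2L(b_1+b_2)\rceil,\qquad N=n+2L,\qquad M=3L,\qquad
\alpha=\frac{b_2}{b_1+b_2}.
\]
A \emph{column} is a strictly increasing integer sequence
$v=(v_k)_{k\in\ZZ}$ with $v_{k+n}=v_k+N$. We identify it with
$(v_1,\dots,v_n)$ and put
\[
|v|=v_1+\dots+v_n,\qquad
\Delta(v)=\prod_{1\le k<l\le n}\sin\frac{\pi(v_l-v_k)}N>0 .
\]
By Vandermonde's formula, $\Delta(v)$ is a constant multiple of
$\det(\omega_l^{v_k})_{k,l=1}^n$, where
$\omega_l=e^{\pi\mathrm i(2l-n-1)/N}$. The set of the $\omega_l$ is closed
under inversion, so multilinearity gives, for either sign,
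\begin{equation}\label{eq:eig}
\sum_{\sigma\in\{0,1\}^n}y^{|\sigma|}\Delta(v\pm\sigma)=\Lambda(y)\Delta(v),
\qquad\Lambda(y)=\prod_{l=1}^n(1+y\omega_l).
\end{equation}
The terms in which $v\pm\sigma$ is not a column vanish. The coefficient of
$y$ gives
\begin{equation}\label{eq:kappa}
\sum_{k=1}^n\Delta(v\pm e_k)=\kappa\Delta(v),\qquad
\kappa=\frac{\sin(\pi n/N)}{\sin(\pi/N)}\asymp L .
\end{equation}

Let $\psi(\theta)=\log\Lambda(e^\theta)$. As $n/N$ stays away from $1$, we
have $|1+y\omega_l|\ge c(1+y)$ for $y>0$. Hence $|\psi''|\le Cn$ on
$\mathbb R$. Moreover $\psi'/n$ tends to $0$ at $-\infty$ and to $1$ at
$+\infty$, uniformly in $L$. So $\psi'(\theta_*)=\alpha n$ for some
$\theta_*=O(1)$. Fix $0<\lambda\le\delta/L$, where $\delta$ is a small
constant, and put $y_j=e^{\theta_*-\lambda j}$. Then $c\le y_j\le C$ for
$|j|\le M$.

A \emph{path family} is a sequence of columns $a=(a(i))_{-M\le i\le M}$ with
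$a_k(j)-a_k(j-1)\in\{0,1\}$. Accordingly, we call step $j$ of path $k$
\emph{flat} or \emph{rising}. The weight of the family is
\[
W(a)=\Delta(a(-M))\,\Delta(a(M))\prod_{j=-M+1}^My_j^{|a(j)|-|a(j-1)|}.
\]
For $s\in\ZZ$, let $Q_s=W/Z_s$ be the probability measure proportional to
$W$ on the families with $|a(-M)|=s$.

The rule
\begin{equation}\label{eq:level}
\phi_x\ge-k\quad\Longleftrightarrow\quad x_1+k\le a_k(x_1-x_2)
\end{equation}
is a bijection between path families and monotone surfaces on the strip
$|x_1-x_2|\le M$ satisfying $\phi_{x+(2L,2L)}=\phi_x-n$. The translates of
$U$ by nonzero multiples of $(2L,2L)$ miss $\bar U$. An upward flip at
$x\in U$, repeated periodically, raises one path in column $i=x_1-x_2$ by
one. It multiplies $W$ by $y_i/y_{i+1}=e^\lambda$. Thus, \emph{given the
heights on $\partial U$, the law under $Q_s$ of the heights in $U$ is the
uniform law tilted by $e^{\lambda V}$.}

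\subsection{Lowering the measure}
A \emph{move} $a\to a'$ chooses $k\in\{1,\dots,n\}$ and $-M\le i<j\le M+1$
such that path $k$ is constant on the columns $i,\dots,j-1$. It lowers this
stretch, and its periodic copies, by one. We require $a'$ to be a path
family. Away from the ends, a move slides a rising step from position $i$ to
position $j$. Define
\[
R(a,a')=\begin{cases}y_j,&j\le M,\\[2pt]
\dfrac{\Delta(a'(M))}{\Delta(a(M))},&j=M+1,\end{cases}
\qquad
R^*(a,a')=\begin{cases}y_i,&i>-M,\\[2pt]
\dfrac{\Delta(a(-M))}{\Delta(a'(-M))},&i=-M.\end{cases}
\]
By the definition of $W$,
\begin{equation}\label{eq:rev}
W(a)R(a,a')=W(a')R^*(a,a').
\end{equation}

\begin{lemma}\label{lem:flow}
The constant $Z_s$ does not depend on $s$, and $\sum_{a'}R(a,a')\le CL^2$.
For every function $G$,
\[
\kappa\,[Q_s(G)-Q_{s-1}(G)]=\sum_{a\to a'}Q_s(a)R(a,a')\,[G(a)-G(a')].
\]
\end{lemma}

\begin{proof}
Fix a family $a$ and $-M<j\le M$. The levels of the paths whose step $j$ is
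flat form a proper subset of $\ZZ/N\ZZ$. Let $N_j(a)$ be the number of its
maximal arcs.

A move out of $a$ with right index $j$ is determined by its path $k$. Since
paths are non-decreasing, the move exists exactly when step $j$ of path $k$
is flat and the site just below it in column $j-1$ is empty. A path at that
site could not rise at step $j$, so it would be flat too. The condition
therefore says that path $k$ is at the bottom of an arc. In the same way, a
move into $a$ with left index $j$ exists exactly when step $j$ of path $k$
is flat and the site just above it in column $j$ is empty. This says that
path $k$ is at the top of an arc. So there are $N_j(a)$ moves of each kind.

Let $\Gamma(a)=\sum_jy_jN_j(a)$. Among the moves out of $a$, those with
$j\le M$ have total $R$ equal to $\Gamma(a)$, and those with $j=M+1$ have
total $\kappa$, by \eqref{eq:kappa}. The sum is $O(L^2)$. Among the moves
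into $a$, those with $i>-M$ have total $R^*$ equal to $\Gamma(a)$, and those
with $i=-M$ have total $\kappa$. Only moves with $i=-M$ change $|a(-M)|$,
and they lower it by one. Writing $W_s=Z_sQ_s$ and using \eqref{eq:rev},
\[
\sum_{a\to a'}W_s(a)R(a,a')[G(a)-G(a')]
=W_s\big((\Gamma+\kappa)G\big)-W_s(\Gamma G)-\kappa W_{s-1}(G).
\]
The choice $G=1$ gives $Z_s=Z_{s-1}$, and the identity follows.
\end{proof}

\subsection{The shape of the measure}

\begin{lemma}\label{lem:shape}
There are $s_*\in\mathbb R$ and $K=O(\log L)$ such that, for every $s$, the
following holds with $Q_s$-probability at least $1-L^{-40}$. No path has $K$
consecutive flat steps, and
\[
\Big|\phi_x-\bar\phi_x-\frac{s-s_*}{2L}\Big|\le C(\log L+\lambda L^2)
\qquad\text{for all }x\in\bar U.
\]
\end{lemma}

\begin{proof}
We first control the sum of each column. By \eqref{eq:eig}, the columns form
a Markov chain whose step $j$ goes from $v$ to $v+\sigma$ with probability
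$y_j^{|\sigma|}\Delta(v+\sigma)/(\Lambda(y_j)\Delta(v))$. By \eqref{eq:eig}
again, the increments $|a(j)|-|a(j-1)|$ are independent, with log-Laplace
transforms $t\mapsto\psi(\log y_j+t)-\psi(\log y_j)$. Since
$|\psi''|\le Cn$ and $M=O(n)$, Chernoff's bound shows that, except with
probability $e^{-c(\log L)^2}$,
\begin{equation}\label{eq:sum}
|a(i)|=s+\sum_{j=-M+1}^i\psi'(\theta_*-\lambda j)+O(n\log L)
\qquad\text{for all }i.
\end{equation}

Next we show that each column is almost evenly spaced. Relabelling the paths
by $k\mapsto k+1$ preserves $W$ and changes $|a(-M)|$ by $N$. Hence
$\bar Q=(Q_s+\dots+Q_{s+N-1})/N$ charges each unlabelled family once, with
probability proportional to $W$. Let $B\subset\ZZ/N\ZZ$ be the set occupied
in a given column. Summing out the other columns with \eqref{eq:eig}, we see
that $\bar Q(B)\propto|\det(\omega_l^z)_{l\le n,\,z\in B}|^2$. The
Cauchy--Binet formula then gives, for an arc $I$,
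\[
\bar Q\big(t^{|B\cap I|}\big)=\det\big(1+(t-1)\mathsf K|_{I\times I}\big),
\qquad\mathsf K(z,z')=\frac1N\sum_{l=1}^n\omega_l^{z-z'}\quad(0\le z,z'<N).
\]
As $\mathsf K$ is an orthogonal projection, $\mathsf K|_{I\times I}$ has
eigenvalues in $[0,1]$. So $|B\cap I|$ is distributed as a sum of
independent Bernoulli variables (cf.\ \cite{HKPV}). Its mean is $|I|n/N$,
and its variance is
\[
\sum_{z\in I,\,z'\notin I}|\mathsf K(z,z')|^2\le\log N.
\]
Indeed, at most $2d$ of these pairs are at cyclic distance $d$, and for them
$|\mathsf K|\le1/(2d)$. Now use Bernstein's inequality, a union bound and
$Q_s\le N\bar Q$. Except with $Q_s$-probability $L^{-41}$, we have
$|B\cap I|=|I|n/N+O(\log L)$ for all arcs in all columns. This gives
$a_k(i)-a_l(i)=(k-l)N/n+O(\log L)$ for all $i,k,l$.

Average over $l=1,\dots,n$ and use \eqref{eq:sum}. We obtain
\[
a_k(i)=A(i)+kN/n+O(\log L),
\]
where $A$ is deterministic, $A(-M)=[s-N(n+1)/2]/n$, and the increments of
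$A$ are $\alpha+O(\lambda L)$. For small $\delta$ these increments exceed
$\alpha/2$, which bounds the flat stretches. With
$s_*=N(n+1)/2-\alpha nM$ we also have
$A(i)=\alpha i+(s-s_*)/n+O(\lambda L^2)$. Substituting in \eqref{eq:level},
\[
\phi_x=\frac n{2L}\big(\alpha(x_1-x_2)-x_1\big)+\frac{s-s_*}{2L}
+O(\log L+\lambda L^2).
\]
On $\bar U$ the first term is $\bar\phi_x+O(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:3d}}
Take $\lambda=\delta'u/L^2$, and choose an integer $s_0$ with
$|s_0-s_*-uL|\le1$. Let $\nu_s$ be the law of $\Pi\phi$ under $Q_{s_0+s}$.
If the constant $\delta'$ is small and $C_2$ is large, then on the event of
Lemma~\ref{lem:shape}
\[
\Big|\phi_x-\bar\phi_x-\frac u2-\frac s{2L}\Big|\le\frac u4
\qquad\text{on }\bar U.
\]
For $s\ge0$ this implies $\phi\ge\eta$ on $\partial U$, and so
$\Pi\phi=\min\{\phi,\wedge\}$. Hence (B1) holds with $S=\lceil4uL\rceil$.

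Given $g$ as in (B2), put $G=g\circ\Pi$, $D_s=D_{Q_{s_0+s}}(G)$ and
$d_s=\lambda D_s/18$. Condition on the heights on $\partial U$, and apply
Lemma~\ref{lem:tilt} whenever they lie above $\eta$. This gives
$\nu_s(\cL g)\le-d_s+O(L^{-38})$.

Now apply Lemma~\ref{lem:flow} to $G$ and $Q_{s_0+s}$. Families with $K$
consecutive flat steps contribute $O(L^{-38})$. From any other family, a
move which changes $G$ has $j-i\le K$ and meets a column in $[-2L,2L]$. It
therefore stays away from the ends, and $R(a,a')\le C$. Carry out this move
one column at a time, from $i$ to $j-1$. Each intermediate state is a path
family of weight $W(a)y_l/y_i\ge cW(a)$, where $l$ is the current position
of the rising step. Each single lowering either leaves the heights in $U$
unchanged or is a downward flip at one site of $U$. A given lowering of a
given family is used by at most $K^2$ moves, since the move is then
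determined by $i$ and $j$. Consequently
\[
\kappa\,[\nu_s(g)-\nu_{s-1}(g)]\le CK^2D_s+O(L^{-38}).
\]
So (B2) holds with $r=c\lambda L/K^2$. The duration is
$12S/r=O(uK^2/\lambda)=O(L^2(\log L)^2)$. \qed

\section{SOS model: Proof of Theorem \ref{th:sos}}

Let $H=\max_{x\in U}|\phi_x-\bar\phi_x|$, so that $H\le2L$ on $\Omega$. Let
$\pi_\lambda\propto e^{\lambda V}\pi$, with density $f_\lambda$ with respect
to $\pi$. The three statements below hold for either floor, and also for the
model turned upside down by $\phi\mapsto-\phi$.

\begin{lemma}\label{lem:eq}
One has $\pi(|\phi_x-\phi_{x-1}|>t)\le L^3e^{-ct}$ for all $t\ge0$. There is
a constant $\delta\in(0,1]$ such that, for $0<u\le L$ and
$\lambda=\delta u/L^2$,
\[
\|f_\lambda\|_{L^2(\pi)}\le L^5e^{\delta u^2/(2L)},\qquad
\pi_\lambda(H\ge u)\le L^8e^{-\delta u^2/(2L)}.
\]
\end{lemma}

\begin{prop}\label{prop:sos}
There is a constant $C_3$ such that for every $u\in[C_3\sqrt{L\log L},L]$
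there is a barrier of height $u$ and duration $O(L^2)$ with
$\nu_0=\pi_\lambda$, where $\lambda=\delta u/L^2$.
\end{prop}

\begin{lemma}\label{lem:W}
Property {\rm(W)} holds with $i(x)=x$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:sos}]
Apply Propositions \ref{prop:fall} and \ref{prop:sos}, starting at $u_0=L$
and stopping at the first height $u\le2C_3\sqrt{L\log L}$. With the
corresponding $\lambda$ and some $T_1=O(L^2\log L)$, we get
\begin{equation}\label{eq:warm}
\mu^\wedge_{T_1+t}(V)\le\pi_\lambda P_t(V)+O(L^{-24})\qquad(t\ge0),
\end{equation}
because $P_tV$ is increasing and $O(L^2)$.

The density $f_\lambda$ is increasing, and
$\|P_tf_\lambda\|_{L^2(\pi)}\le\|f_\lambda\|_{L^2(\pi)}\le L^C$. If
resampling $\phi_x$ changes it by more than $K$, then
$|\phi_x-\phi_{x-1}|>K/2$ either before or after. Under $\pi$ this has
probability at most $2L^3e^{-cK/2}$. By Cauchy--Schwarz, $\mu=\pi_\lambda$
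satisfies \eqref{eq:K} with $K=O(\log L)$. Proposition~\ref{prop:wilson} and
\eqref{eq:warm} give \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sos}}
Choose $C_3$ so that $\pi_\lambda(H\ge u)\le\eps$. For $\phi$ drawn from
$\pi_\lambda$, let $Q_s$ be the law of $\phi+s$ and $\nu_s$ the law of
$\Pi(\phi+s)$. Then (B1) holds with $S=\lceil3u\rceil$. Put $G=g\circ\Pi$,
$D_s=D_{Q_s}(G)$ and $d_s=\lambda D_s/18$. Lemma~\ref{lem:tilt}, with
$\Omega'=\Omega+s$, gives $\nu_s(\cL g)\le-d_s$.

Now raise the heights one at a time. With
$\phi^{(x)}=\phi+s+\mathbf 1_{[1,x]}$,
\[
G(\phi+s+1)-G(\phi+s)=\sum_{x=1}^L\big[G(\phi^{(x)})-G(\phi^{(x-1)})\big].
\]
If $H(\phi)<u$, then $\phi$ does not touch the ceiling, so every
$\phi^{(x)}$ lies in $\Omega+s$. It differs from $\phi+s$ by one unit in at
most two gradients, and by at most $L\le1/\lambda$ in volume. Thus
$\pi_\lambda(\phi)\le e^3Q_s(\phi^{(x)})$. Since $\phi\mapsto\phi^{(x)}$ is
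injective, the expectation of the sum on $\{H<u\}$ is at most $e^3D_s$.

In the upside-down model it is the floor that $\phi$ avoids. Then every
$\phi^{(x)}$ lies in $\Omega+s+1$, and comparison with $\phi+s+1$ gives the
bound $e^3D_{s+1}$. In both cases
\[
\nu_{s+1}(g)-\nu_s(g)\le e^3(D_s+D_{s+1})+\eps .
\]
So (B2) holds with $r=\lambda/(18e^3)$, and the duration is
$O(u/\lambda)=O(L^2)$. \qed

\subsection{Proof of Lemma \ref{lem:eq}}
Let $\mathbb P$ be the law of a random walk from $0$ with step distribution
proportional to $e^{-|k|+\theta k}$. Choose $\theta$ so that the mean step
is $h/(L+1)$; it stays in a fixed compact subset of $(-1,1)$. Then $\pi$ is
$\mathbb P$ conditioned on $E=\{\phi_{L+1}=h,\ \phi\in\Omega\}$.

Chernoff's bound gives $\mathbb P(H\ge t)\le CLe^{-ct^2/L}$ for $t\le2L$.
The local limit theorem gives $\mathbb P(\phi_{L+1}=h)\ge cL^{-1/2}$. Every
walk ending at $h$ has a cyclic shift of its steps which stays weakly above
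the chord, and hence above $\bar\phi$. Therefore, for either floor,
\[
\mathbb P(E)\ge cL^{-3/2}-\mathbb P(H\ge L)\ge L^{-2},
\]
and so $\pi\le L^2\,\mathbb P$. This proves the gradient bound. It also
gives $\pi(e^{2\delta H^2/L})\le L^5$ for small $\delta$. Both bounds are
unaffected by turning the model upside down.

We have $2\lambda|V|\le2\delta uH/L\le2\delta H^2/L+\delta u^2/(2L)$. By
Jensen's inequality,
\[
\pi(f_\lambda^2)\le\pi(e^{2\lambda V})\,\pi(e^{-2\lambda V})
\le\big(L^5e^{\delta u^2/(2L)}\big)^2 .
\]
The last claim follows from Cauchy--Schwarz and
$\pi(H\ge u)\le L^5e^{-2\delta u^2/L}$. \qed

\subsection{Proof of Lemma \ref{lem:W}}
Let $m(a,b)$ be the mean of the law proportional to $e^{-|z-a|-|z-b|}$ on an
interval $I\subset\ZZ$. We must show that $m(a,b+1)-m(a,b)\le1/2$. For
$I=\ZZ$ equality holds by symmetry, and we check that truncation does no
harm. By reflection we may assume $a\le b$. We may also assume $b,b+1\in I$,
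since otherwise the two laws coincide.

Put $q=e^{-2}$, $A=1/(1-q)$ and $B=q/(1-q)=A-1$. Up to normalization, both
laws give the points $b-k\in I$, $k\ge0$, the weights
$\ell_k=q^{(a-b+k)_+}$. Let $Z=\sum_k\ell_k\ge1$. The points $b+j\in I$,
$j\ge1$, have weight $q^j$ in the first law and $q^{j-1}$ in the second. The
totals are $\tau B$ and $\tau A$ for some $\tau\in(0,1]$. The conditional
mean of $j$ is the same in both laws, and is at most $A$. Hence
\[
m(a,b+1)-m(a,b)\le
\frac{\tau\,\big(\sum_kk\ell_k+ZA\big)}{(Z+\tau A)(Z+\tau B)}.
\]
Since $\ell_k$ is non-increasing, and terms with $\ell_j=1$ or $\ell_k=1$
vanish in the double sum below,
\[
\sum_k(2k+1)\ell_k-Z^2=\sum_{j,k}\big(\min\{\ell_j,\ell_k\}-\ell_j\ell_k\big)
\le\sum_{j,k\ge1}\big(q^{\max\{j,k\}}-q^{j+k}\big)=AB.
\]
It follows that $2(\sum_kk\ell_k+ZA)\le(Z+A)(Z+B)$. Finally, as $AB<1$,
\[
(Z+\tau A)(Z+\tau B)-\tau(Z+A)(Z+B)=(1-\tau)(Z^2-\tau AB)\ge0 .
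\]
This proves the bound. \qed

\end{document}
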